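\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Bohnenblust--Hille constants for Lorentz spaces]{Polynomial growth of the Bohnenblust--Hille constants for Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of a bounded $m$-homogeneous polynomial on a polydisc satisfy a dimension free estimate in the Lorentz space $\ell^{2m/(m+1),1}$, which is the optimal symmetric target space. We show that the best constant lies between $m^{1-o(1)}$ and $m^{3/2+o(1)}$. This settles the problem of subexponential growth left open by Defant and Masty{\l}o. An appendix contains the estimate we need for the classical Bohnenblust--Hille constants.
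\end{abstract}
\subjclass[2020]{46G25, 46B45, 32A05, 30B50}
\keywords{Bohnenblust--Hille inequality, Lorentz spaces, homogeneous polynomials, mixed norms}
\maketitle

\section{Introduction}
We study the size of the coefficients of analytic polynomials $P(z)=\sum_\alpha a_\alpha z^\alpha$ in terms of $\|P\|_\infty=\sup_{z\in\T^n}|P(z)|$, uniformly in the number $n$ of variables. Write $a_1^*\ge a_2^*\ge\dots$ for the numbers $|a_\alpha|$ in nonincreasing order, and set
\[
\|a\|_{q,r}=\Big(\sum_{j\ge1}(a_j^*)^r j^{r/q-1}\Big)^{1/r},\qquad q_m=\frac{2m}{m+1}.
\]
For $1\le r\le q_m$ let $D_{m,r}$ be the least constant such that
\begin{equation}\label{BH}
\|a\|_{q_m,r}\le D_{m,r}\|P\|_\infty
\end{equation}
for all $n$ and all $m$-homogeneous polynomials on $\mathbb C^n$. When $r=q_m$ this is the inequality of Bohnenblust and Hille \cite{BH}, and we write $D_m$ for its constant. Defant, Frerick, Ortega-Cerd\`a, Ouna\"{\i}es and Seip \cite{DFOOS} proved $D_m\le C^m$. Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} improved this to $D_m\le C_\eps(1+\eps)^m$, and deduced the asymptotics of the Bohr radius of the polydisc.

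The strongest form of \eqref{BH} is the one with $r=1$, which goes back to the mixed norm estimates of Blei and Fournier \cite{BF}. Defant and Masty{\l}o \cite{DM} showed that $\ell^{q_m,1}$ is the smallest symmetric Banach sequence space for which such an inequality holds. They proved $D_{m,1}\le C_\eps(\sqrt2+\eps)^m$, which is the best general bound known to us. They obtained a subexponential constant for tetrahedral polynomials, and left open whether $D_{m,1}$ itself is subexponential. Our first theorem shows that its growth is in fact of power type. It rests on the second, which compares the Lorentz constants with the classical ones.

\begin{theorem}\label{main}
There is $c>0$, and for each $\eps>0$ there is $C_\eps$, such that for $m\ge2$ and $1\le r\le q_m$
\[
c\,m^{2/r-1}(\log m)^{-5/2}\le D_{m,r}\le C_\eps\, m^{2/r-1/2+\eps}.
\]
In particular $c\,m(\log m)^{-5/2}\le D_{m,1}\le C_\eps m^{3/2+\eps}$.
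\end{theorem}

\begin{theorem}\label{comparison}
Let $m\ge2$ and $1\le r\le q_m$. Then
\[
D_{m,r}\le 25\,m^{2/r-1}\sum_{e=0}^{m-1}4^{-e}D_{m-e}.
\]
\end{theorem}

\begin{remark}
The subexponential bound for $D_{m,1}$ already follows from Theorem \ref{comparison} and \cite{BPS}. The induction in \cite{BPS} compares $L^p$ and $L^2$ norms of polynomials for $p$ close to $2$, and this requires a $p$-convex target space. Since $\ell^{q,1}$ is only $1$-convex, a direct adaptation loses a factor $\sqrt2$ for each unit of degree. In our argument this loss is incurred only for variables which belong to a much smaller scale than the largest variable of the monomial. For these there is a compensating gain.
\end{remark}

\begin{remark}
We do not determine the exact exponent in Theorem \ref{main}. The gap comes entirely from the estimate $D_m\le C_\eps m^{1/2+\eps}$. By the two theorems, a bound $D_m=m^{o(1)}$ would give $D_{m,r}=m^{2/r-1+o(1)}$ for each fixed $r\in[1,2)$.
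\end{remark}

Homogeneity is not essential, and there is an equivalent formulation for Dirichlet polynomials.

\begin{corollary}\label{cor}
Let $\eps>0$. The coefficients of every polynomial $P$ of degree at most $m$, $m\ge2$, satisfy
\[
\sum_{j\ge1}a_j^*\,j^{-\frac{m-1}{2m}}\le C_\eps m^{3/2+\eps}\|P\|_\infty .
\]
The same holds for finite sums $P(t)=\sum_\nu a_\nu\nu^{-it}$, with the supremum norm on $\mathbb R$, if each $\nu$ has at most $m$ prime factors counted with multiplicity.
\end{corollary}

\medskip
\noindent{\it This paper.}
Section \ref{review} collects the facts on Lorentz norms and polynomials that we use. The examples for the lower bound are in \S\ref{lower}. In \S\ref{mixed} we prove mixed norm estimates which are summable over all scales of variables, and in \S\ref{conclusion} we convert them into Lorentz norm estimates.

Appendix \ref{app} proves $D_m\le C_\eps m^{1/2+\eps}$. Polynomial growth of $D_m$, and the idea of proving it by a weighted square function over all degrees and a random splitting of the variables, are to our recollection due to Pellegrino and Teixeira \cite{PT}. We claim neither as new. As we have not been able to consult that preprint, we give a complete proof of the version we need.

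\section{Background on Lorentz norms and polynomials}\label{review}
All sequences have finite support, and $\T^n$ carries normalized Haar measure. We often use
\begin{equation}\label{exponents}
\frac1{q_m}=\frac12+\frac1{2m},\qquad \frac1{q_d}-\frac1{q_m}=\frac{m-d}{2md}.
\end{equation}

\subsection{\it Lorentz norms}
For $1\le r\le q$ the weight $j^{r/q-1}$ is nonincreasing, so $\|\cdot\|_{q,r}$ is a norm \cite{Lo}. In the next lemma we change the second index on a long range, at the cost of a power of its logarithmic length; compare \cite[Appendix B]{ST}.

\begin{lemma}\label{split}
Let $q=q_m$, $1\le r\le q$, $1\le p\le q$ and $0<N_0\le N_1$. If $u$ has at most $N_1$ nonzero terms then
\[
\|u\|_{q,r}\le 2mN_0^{\frac1{2m}}\|u\|_2
+\Big(1+\log\frac{N_1}{N_0}\Big)^{\frac1r-\frac1q}N_0^{\frac1q-\frac1p}\|u\|_p .
\]
\end{lemma}

\begin{proof}
Since $u_j^*\le j^{-1/2}\|u\|_2$,
\[
\sum_{j\le N_0}(u_j^*)^rj^{\frac rq-1}\le\|u\|_2^r\sum_{j\le N_0}j^{\frac r{2m}-1}\le\frac{2m}rN_0^{\frac r{2m}}\|u\|_2^r .
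\]
By H\"older's inequality,
\[
\sum_{N_0<j\le N_1}(u_j^*)^rj^{\frac rq-1}\le\Big(1+\log\frac{N_1}{N_0}\Big)^{1-\frac rq}\Big(\sum_{j>N_0}(u_j^*)^q\Big)^{r/q}.
\]
The last sum is at most $(N_0^{-1/p}\|u\|_p)^{q-p}\|u\|_p^p$, and the lemma follows.
\end{proof}

\subsection{\it Hypercontractivity}
Let $F=\sum_eF_e$ be the decomposition of a polynomial into homogeneous parts. Integrating $\zeta^{-e}F(\zeta z)$ over $\zeta\in\T$ gives $\|F_e\|_\infty\le\|F\|_\infty$. Weissler's inequality \cite{We}, in the form on $\T^n$ given by Bayart \cite{Ba}, states that
\begin{equation}\label{hyper}
\sum_{e\ge0}(p/2)^e\|F_e\|_{L^2}^2\le\|F\|_{L^p}^2,\qquad 1\le p\le2.
\end{equation}
In particular
\begin{equation}\label{L1L2}
\|F\|_{L^2}\le2^{e/2}\|F\|_{L^1}\quad\text{if $F$ is $e$-homogeneous.}
\end{equation}
We need a crude form of the main estimate in \cite{DFOOS}.

\begin{lemma}\label{influence}
Let $P$ be $m$-homogeneous and let $\lambda_i=(\sum_{\alpha:\,\alpha_i\ge1}|a_\alpha|^2)^{1/2}$. Then $\sum_i\lambda_i\le4^m\|P\|_\infty$.
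\end{lemma}

\begin{proof}
For $z,w\in\T^n$ and $|t|\le1$ we have $|P(z+tw)|\le2^m\|P\|_\infty$. Cauchy's estimate at $t=0$, with a suitable $w$, gives $\sum_i|\partial_iP(z)|\le2^m\|P\|_\infty$. Now integrate in $z$ and use $\lambda_i\le\|\partial_iP\|_{L^2}\le2^{m/2}\|\partial_iP\|_{L^1}$.
\end{proof}

\subsection{\it Sums}
The following lemma uses the averaging over roots of unity of Aron and Globevnik \cite{AG}.

\begin{lemma}\label{add}
Let $Q$ be $d$-homogeneous, $d\ge1$, and partition its variables into sets $W_b$. Let $Q_b$ be the sum of those terms of $Q$ which involve only variables in $W_b$. Then $\sum_b\|Q_b\|_\infty\le\|Q\|_\infty$.
\end{lemma}

\begin{proof}
Multiply the variables in $W_b$ by $\omega_b$, where the $\omega_b$ are independent and uniformly distributed $d$th roots of unity. A monomial survives the averaging exactly when its degree in each $W_b$ is $0$ or $d$. Hence $\|\sum_bQ_b\|_\infty\le\|Q\|_\infty$. The $Q_b$ are homogeneous of positive degree and depend on disjoint sets of variables. So there is a point of the torus where $Q_b=\|Q_b\|_\infty$ for all $b$.
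\end{proof}

\section{Lower bounds}\label{lower}
We combine almost $m^2$ polynomials, each of which nearly attains the classical exponent with a different number of terms. The combination is an analytic version of the address function of Boolean complexity theory (see \cite{NS}), and it does not increase the supremum norm.

\subsection{\it Building blocks}
The next example is that of \cite{BH}, with rectangular matrices.

\begin{lemma}\label{chain}
For integers $d\ge2$, $k\ge0$ there is a $d$-homogeneous polynomial $Q_k$ with $\|Q_k\|_\infty\le1$ which has $2^k$ coefficients of modulus $2^{-1/2}2^{-k/q_d}$.
\end{lemma}

\begin{proof}
Choose $n_1\le\dots\le n_d$ in $\{2^{\lfloor k/d\rfloor},2^{\lceil k/d\rceil}\}$ with product $2^k$. Let $U^j$ consist of the first $n_j$ rows of the Fourier matrix of order $n_{j+1}$. Its entries are unimodular and its operator norm is $n_{j+1}^{1/2}$. For $z^j\in\T^{n_j}$ put
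\[
Q=(z^1)^{\mathsf T}\,U^1\operatorname{diag}(z^2)\,U^2\cdots\operatorname{diag}(z^{d-1})\,U^{d-1}z^d .
\]
Then $Q$ has $2^k$ unimodular coefficients, and
$|Q|\le(n_1\cdots n_d)^{1/2}n_d^{1/2}\le2^{1/2}2^{k/q_d}$. Divide by this bound.
\end{proof}

\subsection{\it A partition of unity}
Assume that $m$ is large. Let $L=\lceil\log_2m\rceil$ and $K=L^2$, and let $h$ be the largest integer with $2^h\le m^2/L^3$. Then $h\le2L$ and
\[
e:=2Kh\le4L^3\le m/2 .
\]
Let $\Phi$ be the Fej\'er mean of degree $K$ of the indicator function $\chi$ of a half circle. We have $\Phi\ge0$ and $\Phi(\zeta)+\Phi(-\zeta)=1$ on $\T$. Since $|\widehat\chi(j)|\le1/|j|$,
\[
\frac12-\|\Phi\|_{L^2}^2\le\sum_{j\ne0}\frac{\min\{1,2|j|/K\}}{j^2}\lesssim\frac{\log K}K .
\]
For $x,y\in\T^h$ define
\[
R(x,y)=\prod_{i=1}^h(x_iy_i)^K\,\Phi(x_i/y_i).
\]
This is an $e$-homogeneous analytic polynomial with at most $(2K+1)^h$ terms. As $hK^{-1}\log K\to0$, we have $\|R\|_{L^2}^2\ge2^{-h-1}$ for large $m$.

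Let $\rho$ be the coefficient sequence of $R$. Because $\sum_{j\le(2K+1)^h}1/j\lesssim L^2$, there is an integer $J\ge1$ with
\begin{equation}\label{flat}
J^{1/2}\rho_J^*\gtrsim2^{-h/2}L^{-1}.
\end{equation}
Enumerate the polynomials $R(\pm x_1,\dots,\pm x_h,y)$ as $R_k$, $1\le k\le2^h$. Their coefficients have the same moduli as those of $R$, and $\sum_k|R_k|=1$ on the torus.

\subsection{\it Proof of the lower bound in Theorem \ref{main}}
Since $D_{m,r}\ge1$, it suffices to consider large $m$. Let $d=m-e$ and $q=q_m$. Take the polynomials $Q_k$ of Lemma \ref{chain} in disjoint sets of new variables, and set
\[
P=\sum_{k=1}^{2^h}R_kQ_k .
\]
Then $P$ is $m$-homogeneous and $\|P\|_\infty\le1$. Different summands have no monomial in common. The $k$th summand therefore shows that
\[
a_j^*\ge2^{-1/2}\rho_J^*\,2^{-k/q_d}\quad\text{for } j\le J2^k .
\]
Summing over the disjoint ranges $J2^{k-1}<j\le J2^k$ we obtain
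\[
\|a\|_{q,r}^r\ge\frac12\sum_{k=1}^{2^h}\Big(2^{-1/2}\rho_J^*J^{1/q}\,2^{-k(1/q_d-1/q)}\Big)^r .
\]
By \eqref{exponents}, $k(1/q_d-1/q)\le2^he/m^2\le4$. Hence \eqref{flat} yields
\[
D_{m,r}\gtrsim2^{h(1/r-1/2)}L^{-1}\gtrsim m^{2/r-1}L^{-5/2},
\]
with absolute constants. \qed

\section{Mixed norms and scales of variables}\label{mixed}
Fix an $m$-homogeneous polynomial $P$ with $\|P\|_\infty=1$. Number the variables so that the quantities in Lemma \ref{influence} satisfy $\lambda_1\ge\lambda_2\ge\dots$, with $\lambda_i=0$ for $i>n$. Let
\[
T=2^{8m},\qquad V_b=\{i\in\mathbb N:\ T^b\le i<T^{b+1}\},\quad b\ge0,
\]
and let $V_b=\emptyset$ for $b<0$. Put
\[
W_b=V_{b-2}\cup V_{b-1}\cup V_b,\qquad U_b=\bigcup_{b'\le b-3}V_{b'} .
\]
Let $a^b$ be the restriction of $a$ to those $\alpha$ for which $\max\{i:\alpha_i\ge1\}\in V_b$. Each such $\alpha$ splits as $(\beta,\gamma)$, with $\beta$ supported in $W_b$ and $\gamma$ supported in $U_b$. Let $a^{b,e}$ be the part of $a^b$ where $|\gamma|=e$. Then
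\begin{equation}\label{decomp}
a=\sum_{b\ge0}\sum_{e=0}^{m-1}a^{b,e}.
\end{equation}
We prove two estimates which are summable in $b$. The first has an exponential constant, but it will be used with an exponentially small factor.

\begin{lemma}\label{ltwo}
$\sum_{b\ge0}T^{b/2}\|a^b\|_2\le2\cdot4^m$.
\end{lemma}

\begin{proof}
Let $\Sigma_b=\sum_{i\in V_b}\lambda_i$. Then
$\|a^b\|_2^2\le\sum_{i\in V_b}\lambda_i^2\le\lambda_{T^b}\Sigma_b$. For $b\ge1$ the set $V_{b-1}$ has at least $T^b/2$ elements, so that $\lambda_{T^b}\le2T^{-b}\Sigma_{b-1}$. Also $\lambda_1\le\Sigma_0$. In both cases $T^{b/2}\|a^b\|_2\le\Sigma_{b-1}+\Sigma_b$. Sum in $b$ and apply Lemma \ref{influence}.
\end{proof}

In the second estimate the loss is exponential only in $e$.

\begin{proposition}\label{key}
Let $0\le e<m$, $d=m-e$, and
\[
X_{b,e}=\Big(\sum_\beta\Big(\sum_\gamma|a^{b,e}_{\beta,\gamma}|^2\Big)^{q_d/2}\Big)^{1/q_d}.
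\]
Then $\sum_{b\ge0}X_{b,e}\le6\cdot2^{3e/2}D_d$.
\end{proposition}

\begin{proof}
A variable may occur in $\beta$ for one value of $b$ and in $\gamma$ for another. We separate these roles by a random choice.

Restrict $b$ to one residue class modulo $3$, so that the sets $W_b$ are disjoint. Let $\delta_b$ be independent random variables, uniform on $\{0,1\}$. Denote by $x$ the variables in the sets $W_b$ with $\delta_b=1$, and by $y$ all other variables. For $y$ on the torus, the $d$-homogeneous part of $P(\cdot,y)$ has supremum norm at most $1$. It has the form
\[
\sum_{|\beta|=d}c_\beta(y)x^\beta,
\]
with $e$-homogeneous polynomials $c_\beta$. Lemma \ref{add} and the definition of $D_d$ give
\[
\sum_{b:\,\delta_b=1}\Big(\sum_{\operatorname{supp}\beta\subset W_b}|c_\beta(y)|^{q_d}\Big)^{1/q_d}\le D_d .
\]
We integrate in $y$, and use Minkowski's inequality and \eqref{L1L2}, to get
\begin{equation}\label{averaged}
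\sum_{b:\,\delta_b=1}\Big(\sum_{\operatorname{supp}\beta\subset W_b}\|c_\beta\|_{L^2}^{q_d}\Big)^{1/q_d}\le2^{e/2}D_d .
\end{equation}

For $\gamma$ supported in $U_b$ with $|\gamma|=e$, let
\[
\xi_{b,\gamma}=\delta_b\prod_{b'}(1-\delta_{b'}),
\]
where the product is over those $b'$ in our residue class for which $W_{b'}$ meets $\operatorname{supp}\gamma$. There are at most $e$ such indices, and all differ from $b$. Thus $\E\,\xi_{b,\gamma}\ge2^{-e-1}$. If $\xi_{b,\gamma}=1$, then $a_{\beta,\gamma}$ is the coefficient of $y^\gamma$ in $c_\beta$. By Parseval's identity, \eqref{averaged} implies
\[
\sum_b\Big(\sum_\beta\Big(\sum_\gamma|\xi_{b,\gamma}\,a^{b,e}_{\beta,\gamma}|^2\Big)^{q_d/2}\Big)^{1/q_d}\le2^{e/2}D_d .
\]
The norm of $\ell^{q_d}(\ell^2)$ is convex and monotone. So the expectation of the left hand side is at least $2^{-e-1}\sum_bX_{b,e}$. Adding the three residue classes finishes the proof.
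\end{proof}

\section{Conclusion of the proofs}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{comparison}]
We keep the notation of \S\ref{mixed} and write $q=q_m$, $d=m-e$. The sequence $a^{b,e}$ has at most $T^{(b+1)m}$ nonzero terms. We apply Lemma \ref{split} to it with
\[
p=q_d,\qquad N_0=T^{(b-1)m},\qquad N_1=T^{(b+1)m}.
\]
Here $1+\log(N_1/N_0)\le13m^2$. Since $1/q>1/2$, the logarithmic factor in the lemma is at most $4m^{2/r-1}$.

As $U_b$ has at most $T^{b-2}$ elements, the index $\gamma$ takes at most $T^{(b-2)e}$ values. H\"older's inequality in $\gamma$ gives
\[
\|a^{b,e}\|_{q_d}\le T^{\frac{(b-2)e}{2d}}X_{b,e}.
\]
On the other hand $N_0^{1/q-1/q_d}=T^{-(b-1)e/(2d)}$ by \eqref{exponents}. The product of the two powers of $T$ is
$T^{-e/(2d)}\le T^{-e/(2m)}=16^{-e}$. Therefore
\[
\|a^{b,e}\|_{q,r}\le2m\,T^{(b-1)/2}\|a^b\|_2+4m^{2/r-1}16^{-e}X_{b,e}.
\]
We sum by \eqref{decomp} and the triangle inequality. By Lemma \ref{ltwo} the first terms contribute at most
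\[
2m^2T^{-1/2}\cdot2\cdot4^m=4m^24^{-m}\le1 .
\]
By Proposition \ref{key} the second terms contribute at most
\[
24\,m^{2/r-1}\sum_{e=0}^{m-1}4^{-e}D_{m-e}.
\]
Since $m^{2/r-1}D_m\ge1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound was proved in \S\ref{lower}. For the upper bound insert Corollary \ref{classical} into Theorem \ref{comparison}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The polynomial $z_0^mP(z/z_0)$ is $m$-homogeneous. It has the same coefficients as $P$ and the same supremum on the torus, so Theorem \ref{main} applies with $r=1$. For Dirichlet polynomials put $z_i=p_i^{-it}$, where $p_i$ is the $i$th prime. By Kronecker's theorem this curve is dense in $\T^n$.
\end{proof}

\appendix
\section{On the constant in the classical inequality}\label{app}
See the introduction for the origin of the method. For a polynomial $F=\sum_\alpha a_\alpha z^\alpha$, not necessarily homogeneous, let $a^{[s,m]}$ be the restriction of $a$ to the monomials of degree $m$ which involve exactly $s$ variables.

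\begin{proposition}\label{square}
For each $\sigma>1$ there are constants $A\ge1$ and $C$ such that, with $w(s,m)=(As^\sigma)^{-m/s}$, every polynomial $F$ satisfies
\begin{equation}\label{sq}
\sum_{1\le s\le m}w(s,m)\,\|a^{[s,m]}\|_{q_s}^2\le C\|F\|_\infty^2 .
\end{equation}
The sum is over both $s$ and $m$.
\end{proposition}

We use a version of Blei's inequality \cite{Bl}, with the proof from \cite{BPS}. For an array $u(i_1,\dots,i_k)$ and $S\subset\{1,\dots,k\}$, define $\|u\|_{S,p}$ by taking first the $\ell^2$ norm in the indices outside $S$, and then the $\ell^p$ norm in the indices in $S$.

\begin{lemma}\label{blei}
Let $1\le p_j\le2$, $\theta_j>0$ and $\sum_j\theta_j=1$. Suppose that
\[
\sum_{j:\,i\in S_j}\theta_j\Big(\frac1{p_j}-\frac12\Big)=\frac1p-\frac12,\qquad i=1,\dots,k.
\]
Then $\|u\|_p\le\prod_j\|u\|_{S_j,p_j}^{\theta_j}$.
\end{lemma}

\begin{proof}
Let $M_j$ be the iterated norm of $u$, in a fixed order of the indices, with exponent $p_j$ for indices in $S_j$ and exponent $2$ for the others. H\"older's inequality, applied in each index in turn, gives $\|u\|_p\le\prod_jM_j^{\theta_j}$. By Minkowski's inequality, moving an $\ell^2$ norm inside an $\ell^{p_j}$ norm does not decrease an iterated norm. Hence $M_j\le\|u\|_{S_j,p_j}$.
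\end{proof}

\begin{proof}[Proof of Proposition \ref{square}]
Choose an integer $k$ with $\sigma(k-1)>k$. Then $(1-1/k)^\sigma\exp(\frac1{k-1})<1$. So we can fix $\tau\in(1-1/k,1)$ with
\[
\kappa:=\frac{k\tau}{k-1}\,\tau^\sigma\exp\Big(\frac1{k-1}\Big)<1 .
\]
Below we choose an integer $s_0$ depending only on $k$, $\tau$ and $\kappa$, and we set $A=2^{8s_0}$. Let $\Gamma<\infty$ be the best constant in \eqref{sq} for polynomials of degree at most $n$ in at most $n$ variables. We must bound $\Gamma$ independently of $n$. Let $F$ be such a polynomial with $\|F\|_\infty=1$.

\smallskip
{\it Small $s$.} Write the monomials in $a^{[s,m]}$ as $z_{i_1}^{\nu_1}\cdots z_{i_s}^{\nu_s}$ with $i_1<\dots<i_s$. There are at most $2^m$ choices of $(\nu_1,\dots,\nu_s)$. For each choice apply Lemma \ref{blei} to the array indexed by $i_1,\dots,i_s$, with $S_j=\{j\}$, $p_j=1$ and $\theta_j=1/s$. By Lemma \ref{influence} for $F_m$, each of the mixed norms is at most $4^m$. Thus $\|a^{[s,m]}\|_{q_s}\le8^m$. For $s\le s_0$ we have $w(s,m)\le256^{-m}$, so these $s$ contribute at most $\sum_mm4^{-m}\le1$ to \eqref{sq}.

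\smallskip
{\it Random colouring.} Give each variable one of $k$ colours, independently and uniformly. For a monomial of degree $m$ in $s$ variables, delete the variables of colour $j$. Let $m_j$ be the degree and $s_j$ the number of variables of what remains. Then
\begin{equation}\label{sums}
\sum_js_j=(k-1)s,\qquad\sum_jm_j=(k-1)m .
\end{equation}
Call $t=(s_j,m_j)_{j=1}^k$ the type of the monomial; it determines $s$ and $m$. We consider only balanced types, meaning that $1\le s_j\le\tau s$ for all $j$. The probability $\pi_s$ that a given monomial has a balanced type depends only on $s$, and $\pi_s\to1$ by the law of large numbers.

Let $a^t$ be the restriction of $a$ to the monomials of type $t$. We regard it as an array with one index for each colour. Let $S_j=\{1,\dots,k\}\setminus\{j\}$ and
\[
X_{t,j}=\|a^t\|_{S_j,q_{s_j}},\qquad
Y_{t,j}=w(s_j,m_j)\Big(\frac{s_j}{s_j+1}\Big)^{m-m_j}X_{t,j}^2 .
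\]
We claim that for every colouring and every $j$
\begin{equation}\label{Ysum}
\sum_tY_{t,j}\le\Gamma,
\end{equation}
where the sum is over the balanced types for all $s$ and $m$.

To see this write $F=\sum_\beta c_\beta(y)x^\beta$, where $y$ stands for the variables of colour $j$. Fix $(s',m')$ and put $p=q_{s'}$, so that $p/2=s'/(s'+1)$. Let $\beta$ range over the multiindices of degree $m'$ in $s'$ variables, and $t$ over the types with $(s_j,m_j)=(s',m')$. The $\ell^{p/2}$ quasinorm is superadditive on nonnegative sequences. Together with \eqref{hyper} for each $c_\beta$, and then Jensen's inequality, this gives
\[
\sum_t(p/2)^{m-m'}X_{t,j}^2\le\Big(\sum_\beta\|c_\beta\|_{L^p}^p\Big)^{2/p}
\le\int\Big(\sum_\beta|c_\beta(y)|^p\Big)^{2/p}dy .
\]
Multiply by $w(s',m')$ and sum over $(s',m')$. The definition of $\Gamma$, applied to $F(\cdot,y)$, yields \eqref{Ysum}.

\smallskip
{\it Large $s$.} Let $\theta_j=s_j/((k-1)s)$. By \eqref{exponents} and \eqref{sums}, Lemma \ref{blei} applies and gives $\|a^t\|_{q_s}\le\prod_jX_{t,j}^{\theta_j}$. From \eqref{sums} we also get
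\begin{align*}
\prod_jw(s_j,m_j)^{-\theta_j}&=\prod_j(As_j^\sigma)^{\frac{m_j}{(k-1)s}}\le\frac{\tau^{\sigma m/s}}{w(s,m)},\\
\prod_j\Big(1+\frac1{s_j}\Big)^{(m-m_j)\theta_j}&\le\exp\Big(\frac m{(k-1)s}\Big).
\end{align*}
Moreover $\prod_jY_{t,j}^{\theta_j}\le\sum_j\theta_jY_{t,j}\le\frac\tau{k-1}\sum_jY_{t,j}$. Since $k\tau/(k-1)\ge1$ and $m\ge s$, we conclude that
\begin{equation}\label{onetype}
w(s,m)\|a^t\|_{q_s}^2\le\kappa^{m/s}\,\frac1k\sum_jY_{t,j}.
\end{equation}

For fixed $(s,m)$ there are at most $m^{2k}$ balanced types. Summing over these, we have
$\pi_s\|a^{[s,m]}\|_{q_s}^{q_s}=\E\sum_t\|a^t\|_{q_s}^{q_s}$.
As $2/q_s=1+1/s\le2$, the inequalities of Jensen and H\"older imply
\begin{equation}\label{recombine}
\pi_s^2\,\|a^{[s,m]}\|_{q_s}^2\le m^{2k/s}\,\E\sum_t\|a^t\|_{q_s}^2 .
\end{equation}
Let $\kappa'=(1+\kappa)/2$. Choose $s_0$ so that $\pi_s^{-2}\kappa m^{2k/m}\le\kappa'$ for $m\ge s>s_0$. For such $s$ and $m$ we also have $\pi_s^{-2}(\kappa m^{2k/m})^{m/s}\le\kappa'$. By \eqref{recombine}, \eqref{onetype} and \eqref{Ysum}, the terms with $s>s_0$ contribute at most $\kappa'\Gamma$ to \eqref{sq}.

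Altogether $\Gamma\le1+\kappa'\Gamma$, and so $\Gamma\le(1-\kappa')^{-1}$.
\end{proof}

\begin{corollary}\label{classical}
For every $\eps>0$ we have $D_m\le C_\eps m^{1/2+\eps}$.
\end{corollary}

\begin{proof}
Take $\sigma=1+2\eps$, and let $P$ be $m$-homogeneous with $\|P\|_\infty=1$. Put $x_s=w(s,m)\|a^{[s,m]}\|_{q_s}^2$ and $y_s=\|a^{[s,m]}\|_2^2$. Then $\sum_sx_s\le C$ and $\sum_sy_s\le1$. By \eqref{exponents} and H\"older's inequality,
\[
\|a^{[s,m]}\|_{q_m}^2\le As^\sigma x_s^{s/m}y_s^{1-s/m}\le Am^\sigma(x_s+y_s).
\]
Hence $\|a\|_{q_m}^2\le m^{1/m}\sum_{s=1}^m\|a^{[s,m]}\|_{q_m}^2\le2A(C+1)m^\sigma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} R. M. Aron, J. Globevnik, {\it Analytic functions on $c_0$}, Rev. Mat. Univ. Complut. Madrid 2 (1989), suppl., 27--33.

\bibitem{Ba} F. Bayart, {\it Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. 136 (2002), 203--236.

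\bibitem{BPS} F. Bayart, D. Pellegrino, J. B. Seoane-Sep\'ulveda, {\it The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$}, Adv. Math. 264 (2014), 726--746.

\bibitem{Bl} R. C. Blei, {\it Fractional Cartesian products of sets}, Ann. Inst. Fourier 29 (1979), 79--105.

\bibitem{BF} R. C. Blei, J. J. F. Fournier, {\it Mixed-norm conditions and Lorentz norms}, Contemp. Math. 91 (1989), 57--78.

\bibitem{BH} H. F. Bohnenblust, E. Hille, {\it On the absolute convergence of Dirichlet series}, Ann. of Math. 32 (1931), 600--622.

\bibitem{DFOOS} A. Defant, L. Frerick, J. Ortega-Cerd\`a, M. Ouna\"{\i}es, K. Seip, {\it The Bohnenblust--Hille inequality for homogeneous polynomials is hypercontractive}, Ann. of Math. 174 (2011), 485--497.

\bibitem{DM} A. Defant, M. Masty{\l}o, {\it Bohnenblust--Hille inequalities for Lorentz spaces via interpolation}, Anal. PDE 9 (2016), 1235--1258.

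\bibitem{Lo} G. G. Lorentz, {\it On the theory of spaces $\Lambda$}, Pacific J. Math. 1 (1951), 411--429.

\bibitem{NS} N. Nisan, M. Szegedy, {\it On the degree of Boolean functions as real polynomials}, Comput. Complexity 4 (1994), 301--313.

\bibitem{PT} D. Pellegrino, E. Teixeira, preprint on the polynomial growth of the complex polynomial Bohnenblust--Hille constants, 2026 (cited from memory).

\bibitem{ST} A. Seeger, W. Trebels, {\it Embeddings for spaces of Lorentz--Sobolev type}, Math. Ann. 373 (2019), 1017--1056.

\bibitem{We} F. B. Weissler, {\it Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. 37 (1980), 218--234.
\end{thebibliography}
\end{document}
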